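\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{define}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ls}{\lambda_*}
\newcommand{\nid}{n^*_{\mathrm{id}}}
\newcommand{\nnid}{n^*_{\mathrm{non\text{-}id}}}
\newcommand{\nseq}{n^*_{\mathrm{seq}}}
\newcommand{\nbb}{n^*_{\mathrm{bb}}}
\allowdisplaybreaks

\title{The Sample Complexity of Fully Interactive Simple Binary Hypothesis Testing under Information Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

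\begin{document}
\maketitle

\begin{abstract}
We determine how many samples interaction can save in distributed simple binary hypothesis testing under an arbitrary information constraint. Kazemi, Pensia and Jog~\cite{KPJ25} showed that sequential interaction saves at most a factor of $4$ over identical channels when the error $\delta$ and the prior $\pi$ satisfy $\delta\le\pi/16$, and asked what happens for fully interactive (blackboard) protocols. We answer this question, find the optimal constants, and treat the whole range of $\delta$: (i) blackboard protocols also save at most a constant factor, and the optimal constant is $2$ when $\pi/\delta$ and the sample size are large; (ii) for sequential protocols the corresponding constant is $1$, uniformly over the distributions and the constraint; and (iii) for every $\delta<\pi\le 1/2$ we give the largest possible saving up to a universal constant. This saving is bounded exactly when $1-\delta/\pi\gtrsim 1-2\pi$.
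\end{abstract}

\section{Introduction}
In simple binary hypothesis testing we are given i.i.d.\ samples from one of two known distributions $P$ and $Q$ on a discrete set $\cX$. The prior probability of $P$ is $\pi\in(0,1/2]$, and the goal is to name the true distribution with Bayes error at most $\delta\in(0,\pi)$. In the distributed version each sample belongs to a different agent, who may reveal only a limited amount about it. Three known results frame this paper.
\begin{itemize}
\item \emph{Error exponents:} For fixed distributions, neither non-identical channels~\cite{Tsi88} nor sequentially chosen channels~\cite{Hay09} improve the exponential decay of the error.
\item \emph{Sample complexity:} Without constraints, the sample complexity is characterised by a Hellinger-$\lambda$ divergence when $\delta\le\pi/4$~\cite{PJL24}.
\item \emph{Sequential interaction:} Under any constraint, sequential interaction saves at most a factor of $4$, plus one sample, when $\delta\le \pi/16$~\cite{KPJ25}.
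\end{itemize}

\paragraph{Hypothesis testing under information constraints:}
There are $n$ agents, and agent $i$ holds the sample $X_i$. The constraint is a set $\cT$ of channels on $\cX$ with discrete outputs. The main examples are the set $\cT_D$ of channels with $D$ outputs and the set $\cT_{\epsilon\text{-LDP}}$ of $\epsilon$-locally differentially private channels. In the three settings of~\cite{KPJ25}, each agent speaks once, through a channel in $\cT$. The channels are either all the same, or different but fixed in advance, or chosen one at a time as a function of the earlier messages. The smallest $n$ that achieves error at most $\delta$ is denoted by $\nid$, $\nnid$ and $\nseq$, respectively.

In a blackboard protocol an agent may speak many times. The constraint then applies to all of its messages together.

\begin{define}[Information-constrained blackboard protocol]\label{def:bb}
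A blackboard protocol is a rooted tree of finite depth. Each internal vertex $\nu$ has an owner in $[n]$, at most countably many children, and a channel $K_\nu$ from $\cX$ to these children. Starting at the root, the owner $i$ of the current vertex $\nu$ announces a child drawn from $K_\nu(\cdot|X_i)$. The transcript is the leaf that is reached. For a leaf $\ell$, let $g_i(\ell|x)$ be the product of the transition probabilities on input $x$ at the vertices owned by $i$ on the path to $\ell$.
\begin{enumerate}
\item (Sections) An \emph{$i$-section} is the set $\cS$ of leaves that remain reachable when we keep exactly one child of every internal vertex not owned by $i$. The restriction of $g_i$ to $\cS$ is a channel from $\cX$ to $\cS$.
\item (Constraint) The protocol \emph{obeys} $\cT$ if, for every $i$ and every $i$-section, this channel is a post-processing of a channel in $\cT$.
\item (Sample complexity) $\nbb$ is the smallest $n$ for which some protocol obeying $\cT$, followed by a test on the transcript, has Bayes error at most $\delta$.
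\end{enumerate}
\end{define}

In words, whatever the others say, what agent $i$ says can be simulated by one use of a channel in $\cT$. Sequential protocols have this property, so
\[
\nbb\le\nseq\le\nnid\le\nid .
\]
The usual fully interactive models have it too. If each agent writes at most $b$ bits in total, then each section has at most $2^b$ leaves, and the protocol obeys $\cT_{2^b}$. If the transcript is $\epsilon$-differentially private in each $X_i$, then $g_i(\ell|x)\le e^\epsilon g_i(\ell|x')$ once vertices that are never reached have been deleted, and the protocol obeys $\cT_{\epsilon\text{-LDP}}$. Private randomness kept between rounds is covered by letting $K_\nu$ be the conditional law of the next message given the sample and the blackboard. Public randomness can be fixed to its best value.

Our first question was posed in~\cite{KPJ25} and is listed as unresolved in~\cite{KJ26}.
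\begin{question}\label{q:bb}
Can $\nbb$ be smaller than $\nid$ by more than a constant factor when $\delta\le\pi/16$?
\end{question}
The bound $\nseq\ge\frac14(\nid-1)$ of~\cite{KPJ25} raises two more questions, which we ask for both kinds of interaction.
\begin{question}\label{q:const}
What is the optimal constant in place of $1/4$?
\end{question}
\begin{question}\label{q:range}
Can the hypothesis $\delta\le\pi/16$ be removed? If it cannot, how large can the saving be for a given pair $(\pi,\delta)$?
\end{question}

\subsection{Preliminaries}
\begin{define}[Hellinger-$\lambda$ affinity and divergence]
For $\lambda\in(0,1)$, let $\beta_\lambda(p,q)=\sum_y p(y)^\lambda q(y)^{1-\lambda}$ and $H_\lambda(p,q)=1-\beta_\lambda(p,q)$.
\end{define}
\begin{fact}[Optimal Bayes error]\label{fact:bayes}
The optimal error for testing $p$ against $q$ is $e_\pi(p,q)=\sum_y\min\{\pi p(y),(1-\pi)q(y)\}$, which is at most $\pi^\lambda(1-\pi)^{1-\lambda}\beta_\lambda(p,q)$. Moreover, $\beta_\lambda(p^{\otimes n},q^{\otimes n})=\beta_\lambda(p,q)^n$.
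\end{fact}

\paragraph{Notation:}
We write $\bar t=1-t$ and $x_+=\max\{x,0\}$. Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ hide universal constants. The laws of a transcript under the two hypotheses are $\Pi_P$ and $\Pi_Q$. We assume $TP\neq TQ$ for some $T\in\cT$, so that all sample complexities are finite. Put
\[
A=\log\frac{\pi}{\delta},\qquad B=\log\frac{\bar\pi}{\delta},\qquad \ls=\frac{B}{A+B}\ge\frac12 .
\]
Let $\cF$ be the set of pairs $(TP,TQ)$, where $T$ ranges over the post-processings of channels in $\cT$. Post-processing cannot reduce the Bayes error. Hence, for $m=\nid-1$, every $(p,q)\in\cF$ and every $\lambda\in(0,1)$,
\begin{equation}\label{eq:fail}
e_\pi(p^{\otimes m},q^{\otimes m})>\delta,\qquad\text{and so}\qquad \beta_\lambda(p,q)^m>e^{-\lambda A-\bar\lambda B}.
\end{equation}
None of our general bounds requires $\cT$ to be convex. All of our examples use a convex $\cT$, as in~\cite{KPJ25}.

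\subsection{Main Results}
Our first result answers Question~\ref{q:bb} in the negative and gives a formula for $\nbb$.

\begin{thr}[Sample complexity with full interaction]\label{thm:bb}
Let $\delta<\pi/4$ and $\beta_*=\inf_{T\in\cT}\beta_{\ls}(TP,TQ)$. Then
\[
\frac{\ls\log(\pi/\delta)-\log 2}{\log(1/\beta_*)}\le\nbb\le\nid\le\frac{2\ls\log(\pi/\delta)}{\log(1/\beta_*)}+1,
\]
where both fractions are read as $0$ if $\beta_*=0$. Consequently,
\[
\nbb\ge\left(\frac12-\frac{\log2}{\log(\pi/\delta)}\right)(\nid-1).
\]
\end{thr}

For $\delta\le\pi/16$ this gives $\nbb\ge\frac14(\nid-1)$. In that range, every lower bound for identical channels under communication or privacy constraints therefore holds for blackboard protocols, up to a constant factor.

The next two results answer Question~\ref{q:const}, and the answer depends on the kind of interaction.

\begin{thr}[Sequential interaction saves only a lower-order term]\label{thm:seq}
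Let $\delta<\pi$ and suppose that $\nid\ge2$. Then
\[
\nseq\ge(1-10\zeta)(\nid-1),\qquad\text{where}\quad \zeta=\left(\frac1{\nid-1}+\frac1{\log(\pi/\delta)}\right)^{1/4}.
\]
\end{thr}

\begin{thr}[Full interaction can save a factor of two]\label{thm:two}
For every $k\ge2$ there are $P$ and $Q$ on a finite set and a convex set $\cT$ such that, for every $\pi$,
\[
\liminf_{\delta\to0}\frac{\nid}{\nbb}=\liminf_{\delta\to0}\frac{\nseq}{\nbb}\ge\frac{2k}{k+1+\log(2k)} .
\]
The blackboard protocol has two rounds.
\end{thr}

The right-hand side tends to $2$, so the constant $1/2$ in Theorem~\ref{thm:bb} is optimal. Theorem~\ref{thm:seq} is stronger than a statement about error exponents, because $P$, $Q$, $\cT$ and $\pi$ may all vary with $\delta$.

We now turn to Question~\ref{q:range}. Let $\eta=1-\delta/\pi$ be the required advantage over the trivial test, and let $a=\log(\bar\pi/\pi)$. Define
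\begin{equation}\label{eq:params}
u=\max\{a,\eta\},\qquad s=\min\{u,1\},\qquad \gamma=\frac\eta s\in(0,1],\qquad L=\log\frac e\gamma,\qquad v=\frac{u^2}{u+L}.
\end{equation}

\begin{thr}[The largest saving, for every prior and every error]\label{thm:range}
For all $0<\delta<\pi\le1/2$,
\[
\sup_{P,Q,\cT}\frac{\nid}{\nbb}\ \asymp\ \sup_{P,Q,\cT}\frac{\nid}{\nseq}\ \asymp\ \Gamma:=\min\left\{\frac1{\sqrt\eta},\ \Big(\frac{v}{s\eta}\Big)^{1/3}\right\}.
\]
This order is already attained by $\nid/\nnid$ with $|\cX|=3$ and $\cT=\cT_2$.
\end{thr}

The formula has three notable consequences. The saving is bounded exactly when $1-\delta/\pi\gtrsim1-2\pi$ (see~\eqref{eq:Gamma}), which includes every $\delta$ under the uniform prior. For a fixed $\pi<1/2$ it grows like $(\eta\log(1/\eta))^{-1/3}$ as $\eta\to0$. Its supremum over all priors is of order $\eta^{-1/2}$.

The example behind Theorem~\ref{thm:range} is non-interactive. Our last result shows that, for $\delta$ close to $\pi$, the other two inequalities in $\nbb\le\nseq\le\nnid\le\nid$ can also have unbounded gaps.

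\begin{thr}[Interaction helps in weak detection]\label{thm:sep}
For every integer $m\ge2$ there are instances $(P,Q,\pi,\delta,\cT)$, with $\cX$ finite and $\cT$ convex, in which (a) $\nseq\le2$ and $\nnid>m$; and instances in which (b) $\nbb\le2$ and $\nseq>m$.
\end{thr}

\section{Related Work}
The closest work is~\cite{KPJ25}. Theorem~\ref{thm:bb} uses its choice of $\ls$ and its one-shot lower bound on the Bayes error, and for sequential protocols the constant $\frac12-o(1)$ is implicit in its proof. The factor $4$ also appears for adaptive channel discrimination in~\cite{NW25}. The proof of Theorem~\ref{thm:seq} uses a change of measure of the kind in Hayashi's asymptotic analysis~\cite{Hay09}. What we add is a choice of the auxiliary measure whose variance is controlled for all $P$ and $Q$ at once.

For blackboard protocols, the cut-and-paste inequality of Jayram~\cite{Jay09}, used in~\cite{BGMNW16,KJ26}, bounds $H_{1/2}(\Pi_P,\Pi_Q)$ by a constant times a sum of single-agent terms. Such a bound suffices when $\pi$ and $\delta$ are constants, but it gives neither the factor $\log(\pi/\delta)$ nor the dependence on the prior. Under local privacy, and for constant error, fully interactive testing was studied in~\cite{JMNR19}. Lemma~\ref{lem:product} below is closely related to the concurrent composition theorems of differential privacy~\cite{VW21,Lyu22,VZ23}. Its proof tracks the remaining budget of each agent, an idea that Lyu~\cite{Lyu22} used for R\'enyi divergences of order greater than one. A two-round bound of the same type appears in Tay~\cite{Tay12}. That paper also reports that a round of feedback leaves the Bayesian error exponent unchanged, in a model where $P$ and $Q$ are mutually absolutely continuous and both messages come from one family of quantisers. Theorem~\ref{thm:two} shows that this conclusion does not hold for two-round protocols under a general constraint.

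The weak detection regime, where $\delta$ is close to $\pi$, was studied without constraints in~\cite{PJL24}, which showed that the Hellinger divergence no longer determines the sample complexity. For the uniform prior, \cite{AKVZ26} settled the unconstrained problem by characterising the total variation distance between product distributions. Our Lemma~\ref{lem:tv} is a one-sided estimate of that kind. The truncation in Section~\ref{sec:upper} is in the spirit of the Fuk--Nagaev inequality~\cite{FN71}.

\section{A Product Inequality for Blackboard Protocols and the Optimal Constants}\label{sec:strong}
Fix a blackboard protocol, and put $p_i(\ell)=\sum_xP(x)g_i(\ell|x)$ and $q_i(\ell)=\sum_xQ(x)g_i(\ell|x)$. Since the samples are independent,
\[
\Pi_P(\ell)=\prod_{i=1}^np_i(\ell),\qquad \Pi_Q(\ell)=\prod_{i=1}^nq_i(\ell).
\]
If the protocol obeys $\cT$, then the restriction of $(p_i,q_i)$ to any $i$-section belongs to $\cF$. The next lemma passes from sums over sections to sums over all leaves.

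\begin{lem}[Product inequality]\label{lem:product}
Let $w_1,\dots,w_n$ be non-negative functions on the leaves. Then
\[
\prod_{i=1}^n\inf_{\cS_i}\sum_{\ell\in\cS_i}w_i(\ell)\ \le\ \sum_\ell\prod_{i=1}^nw_i(\ell)\ \le\ \prod_{i=1}^n\sup_{\cS_i}\sum_{\ell\in\cS_i}w_i(\ell),
\]
where $\cS_i$ ranges over the $i$-sections and the suprema are assumed to be finite.
\end{lem}
\begin{proof}
For a vertex $\nu$, let $W_i(\nu)$ be the supremum of $\sum_{\ell\in\cS}w_i(\ell)$ over the $i$-sections $\cS$ of the subtree rooted at $\nu$. It is finite because every such section extends to a section of the whole tree. At a leaf, $W_i=w_i$.

Suppose that $i$ owns $\nu$, and let $\nu'$ range over the children of $\nu$. An $i$-section at $\nu$ is a union of freely chosen $i$-sections at all the children, so $W_i(\nu)=\sum_{\nu'}W_i(\nu')$. For $j\ne i$, a $j$-section at $\nu$ is a $j$-section at one child, so $W_j(\nu)=\sup_{\nu'}W_j(\nu')$. Therefore
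\[
\sum_{\nu'}\prod_jW_j(\nu')\le\Big(\sum_{\nu'}W_i(\nu')\Big)\prod_{j\ne i}W_j(\nu)=\prod_jW_j(\nu).
\]
Induction from the leaves to the root gives the upper bound. With infima in place of suprema, the same identities hold and the displayed inequality is reversed. This gives the lower bound.
\end{proof}

We use two special cases for a protocol that obeys $\cT$. Taking $w_i=p_i^\lambda q_i^{\bar\lambda}$ and using the data-processing inequality gives
\begin{equation}\label{eq:tensor}
\beta_\lambda(\Pi_P,\Pi_Q)\ge\Big(\inf_{T\in\cT}\beta_\lambda(TP,TQ)\Big)^n .
\end{equation}
Next let $Z_i=\log(p_i/q_i)$, and for a pair $(p,q)$ let $Z=\log(p/q)$. For bounded non-negative functions $h_i$ on $(-\infty,\infty]$, taking $w_i=p_i\,h_i(Z_i)$, with $w_i=0$ where $p_i=0$, gives
\begin{equation}\label{eq:indep}
\E_{\Pi_P}\prod_{i=1}^nh_i(Z_i)\le\prod_{i=1}^n\ \sup_{(p,q)\in\cF}\E_p\,h_i(Z).
\end{equation}

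\subsection{Sample Complexity with Full Interaction}
\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Note that $\ls A=(1-\ls)B$. Take a protocol with $\nbb$ agents and a test with error at most $\delta$, and let $E$ be the event that the test outputs $Q$. Then $\Pi_P(E)\le e^{-A}$ and $\Pi_Q(E^c)\le e^{-B}$. H\"older's inequality on $E$ and on $E^c$ gives the one-shot bound of~\cite{KPJ25}:
\[
\beta_{\ls}(\Pi_P,\Pi_Q)\le\Pi_P(E)^{\ls}+\Pi_Q(E^c)^{1-\ls}\le2e^{-\ls A}.
\]
By~\eqref{eq:tensor}, $\beta_*^{\nbb}\le2e^{-\ls A}$, which is the lower bound on $\nbb$. The upper bound on $\nid$ is trivial if $\nid=1$. Otherwise~\eqref{eq:fail} gives $\beta_*^{\nid-1}\ge e^{-2\ls A}$, as required. The last assertion follows from these two bounds and $2\ls A\ge A$.
\end{proof}

\subsection{The Optimal Constant for Sequential Interaction}
In a sequential protocol the channel of an agent is known before the agent speaks. We can therefore adapt an auxiliary distribution to each channel. The following lemma, proved in Appendix~\ref{app:tilt}, supplies it.

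\begin{lem}[An intermediate distribution]\label{lem:tilt}
Let $m=\nid-1\ge1$, and suppose that $\zeta=(1/m+1/A)^{1/4}\le1/10$. For every $(p,q)\in\cF$ there is a distribution $r$ on the common support of $p$ and $q$ under which each of
\[
U=\frac mA\log\frac rp,\qquad V=\frac mB\log\frac rq
\]
has mean at most $1/(1-\zeta)$ and variance at most $16m\zeta^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
We may assume $\zeta\le1/10$. Let $m=\nid-1$, and consider a sequential protocol with $n\le(1-10\zeta)m$ agents. After each history, the two laws of the next message form a pair in $\cF$. Let $\Pi_R$ be the law of the transcript when each message is instead drawn from the corresponding $r$ of Lemma~\ref{lem:tilt}, and let $U_i,V_i$ be the resulting variables at step $i$. Then
\[
\log\frac{\Pi_R}{\Pi_P}=\frac Am\sum_iU_i,\qquad\log\frac{\Pi_R}{\Pi_Q}=\frac Bm\sum_iV_i .
\]
After its conditional means are subtracted, each sum is a martingale under $\Pi_R$ with variance at most $16m^2\zeta^2$. By Chebyshev's inequality, with $\Pi_R$-probability at least $1/2$ both sums are at most
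\[
\frac n{1-\zeta}+8m\zeta\le(1-9\zeta)m+8m\zeta=(1-\zeta)m .
\]
Since $\zeta B\ge\zeta A\ge\zeta^4A\ge1$, on this event we have $\min\{\pi\Pi_P,\bar\pi\Pi_Q\}\ge e\delta\,\Pi_R$. Summing over the event gives $e_\pi(\Pi_P,\Pi_Q)\ge e\delta/2>\delta$.
\end{proof}

\subsection{Tightness of the Factor Two}
In the following example each agent can run one of two one-sided tests, whose strengths depend on a random label. A blackboard protocol can see all the labels before it commits to one of the tests.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $j\in[k]$, let $x_j=k(k+1)/j$ and $y_j=k(k+1)/(k+1-j)$, so that $x_j+y_j\ge4k$. A sample is a triple $(W,U,V)\in[k]\times\{0,1\}^2$, where $W$ is uniform under both hypotheses, and
\begin{align*}
\text{under }P:&\quad V=0,\quad\prob[U=0\mid W=j]=e^{-x_j};\\
\text{under }Q:&\quad U=0,\quad\prob[V=0\mid W=j]=e^{-y_j}.
\end{align*}
For $t\in[0,1]^k$, let $T_t$ output $(W,U)$ with probability $t_W$ and $(W,V)$ otherwise. The set $\cT$ of all these channels is convex.

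\emph{A blackboard protocol.} In the first round every agent announces $W_i$. If $\sum_ix_{W_i}\ge2kn$, then every agent announces $U_i$, and the test outputs $P$ if and only if some $U_i=1$. Otherwise $\sum_iy_{W_i}\ge2kn$; every agent then announces $V_i$, and the test outputs $Q$ if and only if some $V_i=1$. In both cases the error is at most $e^{-2kn}$. Within an $i$-section, the choice between $U_i$ and $V_i$ is a function of $W_i$. The channel of the section is thus a relabelling of $T_t$ for some $t\in\{0,1\}^k$, and the protocol obeys $\cT$. Hence
\[
\nbb\le\frac{\log(1/\delta)}{2k}+1 .
\]

\emph{Identical channels.} Fix $t$, let $(p,q)=(T_tP,T_tQ)$, and let $I=\{j:t_j\ge1/2\}$. Then
\[
p(j,0)\ge\frac{e^{-x_j}}{2k},\quad q(j,0)\ge\frac1{2k}\quad(j\in I);\qquad p(j,0)\ge\frac1{2k},\quad q(j,0)\ge\frac{e^{-y_j}}{2k}\quad(j\notin I).
\]
Let $n$ be a multiple of $k$, and choose an output string of length $n$ as follows. If $k\in I$, repeat $(k,0)$. If $k\notin I$ and $1\notin I$, repeat $(1,0)$. Otherwise there is $j<k$ with $j\in I$ and $j+1\notin I$, and we take $nj/k$ copies of $(j,0)$ and $n(k-j)/k$ copies of $(j+1,0)$. Since
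\[
x_k=y_1=\frac jk\,x_j=\frac{k-j}k\,y_{j+1}=k+1,
\]
this string has probability at least $e^{-n(k+1+\log(2k))}$ under both hypotheses. The Bayes error is at least $\pi$ times this number. Rounding $\nid$ up to a multiple of $k$ gives
\[
\nid+k\ge\frac{\log(\pi/\delta)}{k+1+\log(2k)}.
\]
This proves the bound on $\nid/\nbb$. It also shows that $\nid\to\infty$ as $\delta\to0$, so $\nseq/\nid\to1$ by Theorem~\ref{thm:seq}.
\end{proof}

\section{Distributed Hypothesis Testing for All Priors and Error Probabilities}\label{sec:weak}
When $\delta$ is close to $\pi$, we work with the log-likelihood ratio directly. Let $f(x)=(1-e^{-x})_+$ for $x\in(-\infty,\infty]$. This function is non-decreasing, and for every $\theta>0$,
\begin{equation}\label{eq:f}
f(x+y)\le f(x)+f(y),\qquad f(x)\le\min\{1,x_+\},\qquad f(x)\le\frac{e^{\theta x}}{1+\theta}.
\end{equation}
For a pair $(p,q)$, let $Z=\log(p/q)$ under $p$, and let $S_k$ be a sum of $k$ independent copies of $Z$. Define
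\[
G_k(x)=\E f(S_k-x)=\sup_E\big\{p^{\otimes k}(E)-e^xq^{\otimes k}(E)\big\},
\]
which is non-decreasing in $k$ and non-increasing in $x$. By Fact~\ref{fact:bayes}, $e_\pi(p^{\otimes k},q^{\otimes k})=\pi(1-G_k(a))$. Thus the error is at most $\delta$ if and only if $G_k(a)\ge\eta$. In the same way, a protocol succeeds if and only if $\E_{\Pi_P}f(\sum_iZ_i-a)\ge\eta$.

We record some bounds on $\Gamma$. The quantity $v/(s\eta)=\max\{u,1\}^2/(\gamma(u+L))$ is at least $1/(2\gamma L)$, and it is at most $1/\gamma$ when $u\le1$. Also $\eta\le\gamma$, with equality when $u\ge1$. Since $\gamma=e^{1-L}$, we get
\begin{equation}\label{eq:Gamma}
1\le L\gamma^{-0.3}\lesssim(2\gamma L)^{-1/3}\le\Gamma\le\gamma^{-1/2}.
\end{equation}
So $\Gamma$ is bounded exactly when $\gamma\gtrsim1$, that is, when $\eta\gtrsim\min\{a,1\}\asymp1-2\pi$.

\subsection{Upper Bound on the Saving}\label{sec:upper}
We measure the small values of $Z$ by
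\[
J_\tau=\sum_{y:\,p(y)\ne q(y)}|p(y)-q(y)|\min\left\{1,\frac{|p(y)-q(y)|}{\tau\,(p(y)+q(y))}\right\},\qquad\tau\in(0,1].
\]
Using $(p-q)/(p+q)=\tanh(Z/2)$ for the second statement, we have
\begin{equation}\label{eq:J}
J_\tau\le\frac{\tau'}\tau J_{\tau'}\quad(\tau\le\tau'),\qquad\qquad\E\big[f(Z)\one\{Z>\tau\}\big]\lesssim J_\tau .
\end{equation}
The proof relies on two lemmas, proved in Appendix~\ref{app:weak}. The first bounds an exponential moment. The second shows what the failure of $m$ identical channels implies about a single message.

\begin{lem}[Truncated exponential moment]\label{lem:mgf}
There is a universal constant $C$ such that, for every pair $(p,q)$ and all $\theta,b>0$,
\[
\E\big[(e^{\theta Z}-1)\one\{Z\le b\}\big]\le C\theta e^{\theta b}\Big(J_{1/(1+\theta)}+\E\big[Z\one\{1<Z\le b\}\big]\Big).
\]
\end{lem}

\begin{lem}[Single-message estimates]\label{lem:single}
There is a universal constant $C_1$ such that the following holds. Let $\eta<15/16$ and $m\ge C_1L$, and suppose that $G_m(u)<\eta$. Then, with $\tau_0=u/(u+L)$,
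\begin{enumerate}[label=(\roman*)]
\item $m\big(J_{\tau_0}+\E[Z\one\{1<Z\le u\}]\big)\lesssim u$;
\item $m\,\prob[Z>1.2u/j]\lesssim\gamma^{1/j}$ for $j=2,3,4$;
\item $m\,\E\big[f(Z-a)\one\{Z>0.6u\}\big]\lesssim\eta$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:range}]
We show that $\nid\lesssim\Gamma\nbb$. If $\eta\ge15/16$, this follows from Theorem~\ref{thm:bb} and $\Gamma\gtrsim1$. So let $\eta<15/16$, $n=\nbb$ and $m=\nid-1$. We may assume $m\ge1$. Put $t=n/m$, and suppose for a contradiction that $t\le c/\Gamma$, where $c$ is a sufficiently small universal constant. The constants hidden below do not depend on $c$. By~\eqref{eq:Gamma},
\begin{equation}\label{eq:t}
t\le tL\le tL\gamma^{-0.3}\lesssim c .
\end{equation}
In particular, $m\ge1/t\ge C_1L$. By~\eqref{eq:fail}, every pair in $\cF$ has $G_m(u)\le G_m(a)<\eta$, so Lemma~\ref{lem:single} applies to all of them.

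Take any protocol with $n$ agents that obeys $\cT$. Let $S=\sum_iZ_i$ and $S_{-i}=\sum_{j\ne i}Z_j$, and set $\kappa=L+7$ and $\theta=\kappa/u$. Either every $Z_i$ is at most $0.6u$ or some $Z_i$ exceeds it. Hence~\eqref{eq:f} gives $\E_{\Pi_P}f(S-a)\le I_1+I_2+I_3$, where
\begin{align*}
I_1&=\frac{e^{-\theta a}}{1+\theta}\,\E_{\Pi_P}\prod_ie^{\theta Z_i}\one\{Z_i\le0.6u\},\\
I_2&=\sum_i\E_{\Pi_P}\big[f(Z_i-a)\one\{Z_i>0.6u\}\big],\\
I_3&=\sum_i\E_{\Pi_P}\big[f(S_{-i})\one\{Z_i>0.6u\}\big].
\end{align*}

\textbf{The term $I_1$.} If $a=u$, the prefactor is at most $se^{-\kappa}=e^{-8}\eta$. If $a<u$, then $u=\eta$ and $\kappa=8$, so it is at most $\eta/8$. Apply Lemma~\ref{lem:mgf} with $b=0.3u$, noting that $\tau_0/8\le1/(1+\theta)\le\tau_0$, and then use~\eqref{eq:J} and Lemma~\ref{lem:single}(i). On the ranges $(0.3u,0.4u]$ and $(0.4u,0.6u]$ use Lemma~\ref{lem:single}(ii) with $j=4$ and $j=3$. For every pair in $\cF$ we obtain, with universal constants $C'$ and $C''$,
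\[
\E\big[e^{\theta Z}\one\{Z\le0.6u\}\big]\le1+\frac{C'}m\Big(\kappa e^{0.3\kappa}+\gamma^{1/4}e^{0.4\kappa}+\gamma^{1/3}e^{0.6\kappa}\Big)\le1+\frac{C''L\gamma^{-0.3}}m .
\]
By~\eqref{eq:indep} and~\eqref{eq:t}, $I_1\le\frac\eta8\exp(C''tL\gamma^{-0.3})\le\eta/4$.

\textbf{The term $I_2$.} By~\eqref{eq:indep} and Lemma~\ref{lem:single}(iii), $I_2\lesssim t\eta\lesssim c\eta$.

\textbf{The term $I_3$.} We claim that
\begin{equation}\label{eq:I3}
I_3\lesssim t\sqrt\gamma\,\min\{1,\sqrt{tv}\}.
\end{equation}
The bound $I_3\lesssim t\sqrt\gamma$ follows from $f\le1$, \eqref{eq:indep} and Lemma~\ref{lem:single}(ii) with $j=2$. This proves the claim when $t(u+L)\ge1/2$: indeed, $tL\le1/4$ then forces $tu\ge1/4$ and $u\ge L$, so $tv\ge1/8$.

Otherwise put $\tau=\sqrt{tv}=\tau_0\sqrt{t(u+L)}\le\tau_0$. By~\eqref{eq:J} and Lemma~\ref{lem:single}(i), every pair in $\cF$ satisfies
\[
nJ_{\tau/(1+\tau)}\le2nJ_\tau\lesssim\frac{tu\tau_0}\tau=\tau .
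\]
Let $h(z)=e^{z/\tau}$ for $z\le\tau$, and $h(z)=1$ for $z>\tau$. By~\eqref{eq:f},
\[
f(S_{-i})\le\sum_{j\ne i}f(Z_j)\one\{Z_j>\tau\}+\tau\prod_{j\ne i}h(Z_j).
\]
For every pair in $\cF$, \eqref{eq:J} gives $n\E[f(Z)\one\{Z>\tau\}]\lesssim\tau$. Lemma~\ref{lem:mgf}, with parameters $1/\tau$ and $\tau$, gives $\E h(Z)\le1+O(1/n)$. Multiply the last display by $\one\{Z_i>0.6u\}$, apply~\eqref{eq:indep} to each term, and sum over $i$. This yields $I_3\lesssim t\sqrt\gamma\,\tau$, which proves~\eqref{eq:I3}.

If $\Gamma=(v/(s\eta))^{1/3}$, then~\eqref{eq:I3} gives $I_3\lesssim\sqrt{t^3\gamma v}\le c^{3/2}\eta$. Otherwise $\Gamma=\eta^{-1/2}$ and $v\ge s/\sqrt\eta>s$. As $v<u$, this forces $s=1$ and $\gamma=\eta$, so $I_3\lesssim t\sqrt\eta\le c\eta$.

For small $c$ we conclude that $I_1+I_2+I_3<\eta$ for every protocol with $\nbb$ agents, a contradiction. Hence $\nid\le1+\Gamma\nbb/c\lesssim\Gamma\nbb$.
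\end{proof}

\subsection{A Matching Example with One-Bit Messages}
The term $I_3$ suggests the extremal example. One agent reports a rare symbol, which brings the log-likelihood ratio exactly to the threshold $a$. A second agent reports a common, weakly informative event, which pushes it over. A single one-bit channel cannot do both jobs.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
Since $\nid/\nnid\ge1$ always, we may assume $\Gamma\ge17$. Then $\gamma<1$ by~\eqref{eq:Gamma}, so $u=a$. Put
\[
\sigma=\min\Big\{1,\sqrt{v/\Gamma}\Big\}\le a,\qquad\rho=\frac{2\eta}{1-e^{-\sigma}}\le\frac{4\eta}\sigma .
\]
From $\Gamma^2\eta\le1$ and $\Gamma^3s\eta\le v$ we get $\sigma^2\ge s\eta\Gamma^2$. Therefore
\begin{equation}\label{eq:rho}
\rho\le\frac{4\sqrt\gamma}\Gamma<\frac14,\qquad\rho s\le\frac{4\sigma}{\Gamma^2}\le\frac\sigma2 .
\end{equation}
On $\cX=\{1,2,3\}$, let $P=(\rho,\frac12-\rho,\frac12)$, and let $Q(1)=e^{-a}P(1)$ and $Q(2)=e^{-\sigma}P(2)$. Then $\frac12\le Q(3)\le\frac12+\rho s+\frac\sigma2\le\frac12e^{2\sigma}$. So the log-likelihood ratio lies in $[-2\sigma,a]$, and the same is true at the output of any channel.

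Let two agents send $\one\{X_1=1\}$ and $\one\{X_2\ne3\}$. The event $E$ that both bits are $1$ satisfies $\Pi_P(E)-e^a\Pi_Q(E)\ge\rho(1-e^{-\sigma})/2=\eta$. Hence $\nnid\le2$.

Now let $(p,q)$ be the output pair of any channel in $\cT_2$, and let $m=\lfloor\Gamma/17\rfloor$. We show that $G_m(a)<\eta$, which gives $\nid>\Gamma/17$. This is clear if $p=q$. Otherwise label the outputs so that $z=\log(p(1)/q(1))>0$; the other output has a negative log-likelihood ratio.

\textbf{Case 1.} Suppose $z\le2\sigma$. Then $|Z|\le2\sigma$, and Hoeffding's lemma gives $\E e^{\theta Z}\le\exp(\theta\E Z+2\theta^2\sigma^2)$ for all real $\theta$. The choice $\theta=-1$ shows that $\E Z\le2\sigma^2$. Now take $\theta=2L/a$, for which $\theta(1+\theta)v\le4L$ and $1/(1+\theta)\le s$. Since $m\sigma^2\le v/17$, \eqref{eq:f} gives
\[
G_m(a)\le s\exp\big(-\theta a+2m\theta(1+\theta)\sigma^2\big)\le se^{-L}<\eta .
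\]

\textbf{Case 2.} Suppose $z>2\sigma$, and put $x=z/a\in(0,1]$. By concavity, $1-e^{-z/2}\ge x(1-e^{-a/2})\ge xs/3$. Hence
\[
\frac{p(1)\,xs}3\le p(1)-e^\sigma q(1)\le\sum_{y\in\cX}\big(P(y)-e^\sigma Q(y)\big)_+\le\rho s,
\]
so $xp(1)\le3\rho$. Let $N$ be the number of ones among the $m$ messages, so that $S_m\le Nxa$. If $S_m>a$, then $Nx>1$ and thus $N\ge2$. In that case
\[
f(S_m-a)\le\min\{1,a(Nx-1)\}\le s(Nx)^2\le2sx^2N(N-1).
\]
Taking expectations and using~\eqref{eq:rho}, we get $G_m(a)\le2s(3m\rho)^2\le\frac{288}{289}s\gamma<\eta$.
\end{proof}

\subsection{Separations Between the Interactive Settings}
\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $K=m^2$, $N=K^2$ and $M=4N$. Identify $[N]$ with $[K]\times[K]$, and let $\xi>0$ be small. A sample has independent coordinates $W$ and $(U_c,V_c)_{c\in[N]}$. The label $W=(W',W'')$ is uniform on $[N]$ under both hypotheses, and the other coordinates are bits with
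\[
P(U_c=1)=\xi^{M+c}=e^{3M+c}\,Q(U_c=1),\qquad P(V_c=1)=\xi^{2M-c}=e^{7M-c+1}\,Q(V_c=1).
\]
Choose $\pi$ and $\delta$ so that $a=10M$ and $\eta=(1-1/e)\xi^{3M}$.

Every channel will output the name and the value of one bit. For (a), let $\cT$ be the convex hull of the channel that reveals $U_W$ and the $N$ channels that reveal a fixed $V_c$. For (b), let $\cT$ be the convex hull of the channels that reveal $U_{(W',g(W'))}$ and those that reveal $V_{(g(W''),W'')}$, over all maps $g:[K]\to[K]$.

Two interacting agents can reveal $U_c$ and $V_c$, respectively, for the same $c$. In (a), the first reveals $U_{W_1}$, and the second then reveals its own bit $V_{W_1}$. In (b), they first announce $W_1'$ and $W_2''$ and then use $c=(W_1',W_2'')$; each section is a relabelling of one of the listed channels. The event $E$ that both bits are $1$ has $\Pi_P(E)=\xi^{3M}=e^{a+1}\Pi_Q(E)$. So $\Pi_P(E)-e^a\Pi_Q(E)=\eta$, and two agents suffice.

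Now consider $m$ agents, who are non-interactive in (a) and sequential in (b). Their advantage is at most $\Pi_P(S>a)$, where $S$ is the log-likelihood ratio of the transcript. Names contribute $0$ to $S$, and bits equal to $0$ contribute negative amounts. Hence $S>a$ requires the revealed ones to include a pair $U_c,V_{c'}$ with $c\ge c'$, or two $V$'s, or one $V$ and two $U$'s, or four $U$'s. Apart from a pair with $c=c'$, these events have total probability $O_m(\xi^{3M+1})$.

Two given agents produce ones at $U_c$ and $V_c$, for some common $c$, with probability at most $\xi^{3M}/K$. In (a) this is because their names are independent and the index of a $U$ is uniform. In (b) it is because, after any history, the later agent outputs each name with probability at most $1/K$. Thus
\[
\Pi_P(S>a)\le\xi^{3M}\left(\frac1K\binom m2+O_m(\xi)\right)\le\xi^{3M}\Big(\frac12+O_m(\xi)\Big),
\]
which is less than $\eta$ for small $\xi$.
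\end{proof}

\section{Conclusion}
For small errors and large sample sizes, sequential interaction saves only a vanishing fraction of the samples, while full interaction saves up to half of them and no more. For general $\pi$ and $\delta$, the largest saving over identical channels is of order $\Gamma$. Some finer questions remain. The factor $2$ is optimal over all convex constraints, but we have not determined the best factor for $\cT_D$ or for $\cT_{\epsilon\text{-LDP}}$. We have not tried to optimise the exponent $1/4$ in Theorem~\ref{thm:seq}. Finally, Theorem~\ref{thm:sep} shows that $\nnid/\nseq$ and $\nseq/\nbb$ are unbounded, and it would be interesting to find their exact orders as functions of $\pi$ and $\delta$.

\begin{thebibliography}{BGMNW16}
\bibitem[AKVZ26]{AKVZ26} A.~Avital, A.~Kontorovich, R.~Vershynin and G.~Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049, 2026.
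\bibitem[BGMNW16]{BGMNW16} M.~Braverman, A.~Garg, T.~Ma, H.~L.~Nguyen and D.~P.~Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}, 2016.
\bibitem[FN71]{FN71} D.~Kh.~Fuk and S.~V.~Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory of Probability and its Applications}, 1971.
\bibitem[Hay09]{Hay09} M.~Hayashi. Discrimination of two channels by adaptive methods and its application to quantum system. \emph{IEEE Transactions on Information Theory}, 2009.
\bibitem[Jay09]{Jay09} T.~S.~Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. \emph{APPROX--RANDOM}, 2009.
\bibitem[JMNR19]{JMNR19} M.~Joseph, J.~Mao, S.~Neel and A.~Roth. The role of interactivity in local differential privacy. \emph{FOCS}, 2019.
\bibitem[KJ26]{KJ26} H.~Kazemi and V.~Jog. Tight information complexity of the coin problem in the broadcast model. arXiv:2608.02776, 2026.
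\bibitem[KPJ25]{KPJ25} H.~Kazemi, A.~Pensia and V.~Jog. The sample complexity of distributed simple binary hypothesis testing under information constraints. arXiv:2506.13686; extended abstract in \emph{COLT}, 2025.
\bibitem[Lyu22]{Lyu22} X.~Lyu. Composition theorems for interactive differential privacy. \emph{NeurIPS}, 2022.
\bibitem[NW25]{NW25} T.~Nuradha and M.~M.~Wilde. Query complexity of classical and quantum channel discrimination. arXiv:2504.12989, 2025.
\bibitem[PJL24]{PJL24} A.~Pensia, V.~Jog and P.-L.~Loh. The sample complexity of simple binary hypothesis testing. arXiv:2403.16981; extended abstract in \emph{COLT}, 2024.
\bibitem[Tay12]{Tay12} W.~P.~Tay. The value of feedback in decentralized detection. \emph{IEEE Transactions on Information Theory}, 2012. arXiv:1108.6121.
\bibitem[Tsi88]{Tsi88} J.~N.~Tsitsiklis. Decentralized detection by a large number of sensors. \emph{Mathematics of Control, Signals, and Systems}, 1988.
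\bibitem[VW21]{VW21} S.~Vadhan and T.~Wang. Concurrent composition of differential privacy. \emph{TCC}, 2021.
\bibitem[VZ23]{VZ23} S.~Vadhan and W.~Zhang. Concurrent composition theorems for differential privacy. \emph{STOC}, 2023.
\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:strong}}\label{app:tilt}
\subsection{Proof of Lemma~\ref{lem:tilt}}
We first note that
\begin{equation}\label{eq:pos}
\E Y=0\ \text{ and }\ \E e^Y\le e^d\qquad\Longrightarrow\qquad\E Y_+^2\le4d+2d^2 .
\end{equation}
For $d\le1$, use $Y_+^2\le2(e^Y-1-Y)$ and $e^d-1\le2d$. For $d>1$, use $Y_+^2\le2d^2+2(Y-d)_+^2$, together with $\E(Y-d)_+^2\le2$, which follows from $\prob[Y-d>x]\le e^{-x}$.

By~\eqref{eq:fail}, $\beta_\lambda(p,q)>0$ for $\lambda\in(0,1)$. Consider the distribution $r=p^\lambda q^{\bar\lambda}/\beta_\lambda(p,q)$ and the weight $\omega=\lambda A/(\lambda A+\bar\lambda B)$, which runs over $(0,1)$ as $\lambda$ does. At every point of the support of $r$,
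\begin{equation}\label{eq:line}
\omega U+\bar\omega V=\frac{m\log(1/\beta_\lambda(p,q))}{\lambda A+\bar\lambda B}\le1,
\end{equation}
again by~\eqref{eq:fail}. The means $\E_rU$ and $\E_rV$ are multiples of Kullback--Leibler divergences, so they are non-negative. They are finite and continuous in $\omega$, because $\lambda$ lies in the interior of the parameter set of an exponential family.

We choose $\omega\in[\zeta,1-\zeta]$ as follows. If the two means are equal somewhere in this interval, take that point. Otherwise the same mean is the larger one throughout the interval. Take $\omega=1-\zeta$ if it is $\E_rU$, and $\omega=\zeta$ if it is $\E_rV$. In each case~\eqref{eq:line} shows that both means are at most $1/(1-\zeta)\le2$.

Since $\E_r[p/r]\le1$, we may apply~\eqref{eq:pos} to $Y=\frac Am(\E_rU-U)$ with $d=2A/m$. This gives
\[
\E_r(\E_rU-U)_+^2\le8\Big(\frac mA+1\Big)=8m\zeta^4 .
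\]
The same bound holds for $V$, as $B\ge A$. By~\eqref{eq:line}, $\omega(U-\E_rU)=\bar\omega(\E_rV-V)$. Hence $(U-\E_rU)_+\le\zeta^{-1}(\E_rV-V)_+$, and likewise with $U$ and $V$ exchanged. Both variances are therefore at most $8m\zeta^4(1+\zeta^{-2})\le16m\zeta^2$. \qed

\section{Proofs for Section~\ref{sec:weak}}\label{app:weak}
\subsection{Proof of Lemma~\ref{lem:mgf}}
Write $J=J_{1/(1+\theta)}$ and
\[
e^{\theta z}-1=\theta(1-e^{-z})+\psi(z),\qquad\psi(z)=\theta\int_0^z(e^{\theta y}-e^{-y})\,dy .
\]
For the first term, $\E[(1-e^{-Z})\one\{Z\le b\}]\le\E[1-e^{-Z}]=q(\{p=0\})\le J$.

For the second, use $|e^{\theta y}-e^{-y}|\le\max\{e^{\theta y},e^{-y}\}\min\{1,(1+\theta)|y|\}$. This gives
\[
\psi(z)\le\theta\min\{1,(1+\theta)|z|\}\cdot\begin{cases}e^{-z}-1,&z\le0,\\ ze^{\theta b},&0<z\le b.\end{cases}
\]
We have $z\le2(1-e^{-z})$ on $[0,1]$, and $\min\{1,|z|\}\lesssim|\tanh(z/2)|$ for all $z$. So for $z\le\min\{1,b\}$,
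\[
\psi(z)\lesssim\theta e^{\theta b}\,|1-e^{-z}|\,\min\{1,(1+\theta)|\tanh(z/2)|\},
\]
and this range contributes $O(\theta e^{\theta b}J)$ to the expectation. For $1<z\le b$, use $\psi(z)\le\theta e^{\theta b}z$. \qed

\subsection{Proof of Lemma~\ref{lem:single}}
We need a lower bound on $G_k(0)$, which is the total variation distance between $p^{\otimes k}$ and $q^{\otimes k}$. See~\cite{AKVZ26} for a two-sided characterisation of this distance. We give a direct proof of the direction that we use.

\begin{lem}\label{lem:tv}
If $0<\tau\le1/8$ and $G_k(0)\le\tau$, then $kJ_\tau\le72\tau$.
\end{lem}
\begin{proof}
Let $\phi$ be the function $(p-q)/(\tau(p+q))$ clipped to $[-1,1]$, and let $K=kJ_\tau/\tau$. Then $\sum(p-q)\phi=J_\tau$ and $\sum(p+q)\phi^2\le J_\tau/\tau$. Let $W$ be the sum of $\phi$ over $k-1$ independent samples, each drawn from either $p$ or $q$. Its variance is at most $K$, and its mean is within $\tau K$ of $x_0=(k-1)\E_q\phi$. So $|W-x_0|\le\tau K+2\sqrt K$ with probability at least $3/4$.

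Let $F$ clip its argument to $[x_0-R,x_0+R]$, where $R=1+\tau K+2\sqrt K$. Change the laws of $k$ samples from $q$ to $p$, one at a time. Each change increases the expectation of $F(\sum\phi)$ by
\[
\E\sum_y(p(y)-q(y))\big(F(W+\phi(y))-F(W)\big)\ge\frac34J_\tau ,
\]
because every summand is non-negative and the sum equals $J_\tau$ when $|W-x_0|\le R-1$. The total increase is at most $2RG_k(0)\le2R\tau$. Hence $\frac34K\le2+\frac14K+4\sqrt K$, which forces $K\le72$.
\end{proof}

We now prove Lemma~\ref{lem:single}. For $\mu\in(0,1)$,
\[
\frac1{16}<1-G_m(u)=\sum\min\{p^{\otimes m},e^uq^{\otimes m}\}\le e^{\mu u}\beta_{1-\mu}(p,q)^m,
\]
and therefore
\begin{equation}\label{eq:hel}
mH_{1-\mu}(p,q)\le\mu u+\log16 .
\end{equation}

\paragraph{Step 1: the bound $mJ_{\tau_0}\lesssim u$.}
If $u>L/216$, then $u\gtrsim1$ and $\tau_0\gtrsim1$. In this case $J_{\tau_0}\lesssim\sum(p-q)^2/(p+q)\le4H_{1/2}(p,q)$, and~\eqref{eq:hel} with $\mu=1/2$ gives the bound.

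Suppose instead that $u\le L/216$. Let $l=\lceil L\rceil$ and $k=\lfloor m/l\rfloor\asymp m/L$. For $1\le j\le l$, considering $j$ disjoint blocks of $k$ samples gives
\[
\eta>G_{jk}(u)\ge\prob[S_k>2u/j]^j\,(1-e^{-u}).
\]
As $1-e^{-u}\ge s/2$, we get $\prob[S_k>2u/j]\le(2\gamma)^{1/j}\le6e^{-L/j}\le6j^2/L^2$. By~\eqref{eq:f},
\[
G_k(0)\le G_k(2u)+\int_0^{2u}\prob[S_k>x]\,dx\le\eta+\frac{2u}l+\sum_{j=2}^l\frac{2u}{j(j-1)}\cdot\frac{6j^2}{L^2}\le\frac{27u}L,
\]
where we used $\eta\le u\gamma\le u/L$. Apply Lemma~\ref{lem:tv} with $\tau=27u/L\le1/8$. Since $\tau/54\le\tau_0\le\tau$, \eqref{eq:J} gives $mJ_{\tau_0}\lesssim LkJ_\tau\lesssim L\tau\lesssim u$.

\paragraph{Step 2: the rest of (i), and a first tail bound.}
Let $E_0=\{Z>0.3u\}$. We complete the proof of (i) and also show that
\begin{equation}\label{eq:apriori}
m\,p(E_0)\lesssim1,\qquad m\big(p(E_0)-q(E_0)\big)\lesssim s .
\end{equation}
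If $u\le1$, then the expectation in (i) vanishes. On $E_0$ we have $\tanh(Z/2)\gtrsim u\ge\tau_0$, so $u\,p(E_0)\lesssim p(E_0)-q(E_0)\lesssim J_{\tau_0}$. Now Step~1 gives~\eqref{eq:apriori}.

If $u>1$, take $\mu=1/(2u)$ and $\varphi(z)=1-\mu+\mu e^{-z}-e^{-\mu z}\ge0$. Then $\E\varphi(Z)\le H_{1-\mu}(p,q)\lesssim1/m$ by~\eqref{eq:hel}. The derivative $\varphi'(y)=\mu e^{-\mu y}(1-e^{-(1-\mu)y})$ is non-negative for $y\ge0$, and it is $\gtrsim1/u$ for $y\in[0.15,u]$. Hence $\varphi(z)\gtrsim\min\{z,u\}/u$ for $z\ge0.3$. This gives both $m\E[Z\one\{1<Z\le u\}]\lesssim u$ and~\eqref{eq:apriori}, since $s=1$.

\paragraph{Step 3: proof of (ii).}
By~\eqref{eq:apriori}, there is a universal $c_0\in(0,1/4]$ such that $k=\lfloor c_0m\rfloor$ satisfies
\[
k\,p(E_0)\le\frac16,\qquad k\big(p(E_0)-q(E_0)\big)\le\frac s{100}.
\]
If $C_1$ is large enough, then $k\asymp m$. Let $E\subseteq E_0$ have $\alpha=p(E)>0$, and put $\alpha'=q(E)$ and $\Delta=\alpha-\alpha'$. Let $\hat E$ be the event that at least one of $k$ samples lies in $E$. Then
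\[
p^{\otimes k}(\hat E)=\alpha\sum_{i=0}^{k-1}(1-\alpha)^i\ge\frac{k\alpha}2,\qquad q^{\otimes k}(\hat E)=\alpha'\sum_{i=0}^{k-1}(1-\alpha')^i\le\frac{\alpha'}\alpha\,e^{2k\Delta}\,p^{\otimes k}(\hat E),
\]
where we used $(1-\alpha')/(1-\alpha)\le1+2\Delta$. For $1\le j\le4$, the event that $\hat E$ occurs in each of $j$ disjoint blocks shows that
\begin{equation}\label{eq:blocks}
\eta>G_{jk}(u)\ge\Big(\frac{k\alpha}2\Big)^j\Big(1-e^{u+2jk\Delta}\Big(\frac{\alpha'}\alpha\Big)^j\Big)_+ .
\end{equation}
Take $E=\{Z>1.2u/j\}$; there is nothing to prove if $p(E)=0$. Then $(\alpha'/\alpha)^j\le e^{-1.2u}$ and $2jk\Delta\le0.08u$, so the last factor is at least $1-e^{-0.12u}\gtrsim s$. Thus $(m\alpha)^j\lesssim\gamma$, which is (ii).

\paragraph{Step 4: proof of (iii).}
If $a<u$, then $s=\eta$, and (iii) follows from~\eqref{eq:apriori} because $f(Z-a)\le f(Z)$.

If $a=u$, take $E=\{Z>u\}$, where again we may assume $\alpha>0$, and put $g=1-e^u\alpha'/\alpha\in(0,1]$. The left-hand side of (iii) equals $m\alpha g$. We have $\Delta=\alpha g+(e^u-1)\alpha'\le\alpha(g+s)$. Since $k\Delta\le1/100$ and $k\alpha\le1/6$,
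\[
1-(1-g)e^{2k\Delta}\ge g-3k\Delta\ge\frac g2-3k\alpha s .
\]
Now~\eqref{eq:blocks} with $j=1$ gives $k\alpha g\le4\eta+6(k\alpha)^2s$. By (ii) with $j=2$, $(k\alpha)^2s\lesssim\gamma s=\eta$. This proves (iii). \qed

\end{document}
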